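\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mor}{\operatorname{Mor}}

\begin{document}
\title[Rational simple connectedness of weighted complete intersections]{A short proof of rational simple connectedness for weighted complete intersections of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational simple connectedness asks that the rational curves joining two general points of a variety come in rationally connected families. Minoccheri, extending work of de Jong and Starr, established this property for smooth $2$-Fano weighted complete intersections. We give a short proof of his theorem. Lines through a point and conics through two points are parametrized by explicit Fano weighted complete intersections. A count of unknowns extends a general conic to a quadric surface, and branched covers of this one surface take care of all higher degrees.
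\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be the function field of a complex curve. Every smooth, projective, geometrically rationally connected variety over $K$ has a rational point \cite{GHS}. One would like to know more: whether the rational points satisfy weak approximation, as conjectured in \cite{HT}, and whether they are all $R$-equivalent. (An unpublished proof of the conjecture, by Starr and Tian, is reported in \cite{VF}.)

Hassett \cite{Has} and Pirutka \cite{Pir} answered these two questions for \emph{rationally simply connected} varieties, those for which suitable spaces of rational curves through two general points are rationally connected. De Jong and Starr \cite{dJS} verified this property for complete intersections of low degree in projective space. Minoccheri \cite{Min} extended their result to weighted projective spaces; see \cite{BW} for a recent application. We give a short proof of his theorem, in the following form.

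\begin{thm}\label{main}
Let $X\subset\PP_\CC(e_0,\dots,e_n)$ be a smooth weighted complete intersection of degrees $d_1,\dots,d_c$ and of dimension at least $3$, not isomorphic to a projective space. Suppose that
\[
d_1^2+\dots+d_c^2\le e_0^2+\dots+e_n^2 .
\]
Then $X$ is rationally simply connected. More precisely, for every $l\ge2$, exactly one irreducible component of $\MM_{0,2}(X,l)$ contains all the degree $l$ covers of free lines. The evaluation morphism from this component to $X\times X$ is dominant, with rationally connected general fiber.
\end{thm}

The inequality is the $2$-Fano condition as it is used in \cite{Min}, equality included, and the components are the canonical ones of \cite{dJS,Min}. The statement of \cite[Theorem 1.2]{Min} has two further hypotheses: three of the weights equal $1$, and the index $\sum e_i-\sum d_j$ is at least $3$. We never use the first, and we show that the second is automatic (Corollary \ref{index}). As in \cite{Min}, the results \cite[Theorem 4.7]{Has} and \cite[Theorem 1.5]{Pir} give the following consequence.

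\begin{cor}
Let $X$ be a weighted complete intersection over $K$ that satisfies the hypotheses of Theorem \ref{main} over $\overline K$. Then weak approximation holds for $X$ at all places, $X(K)$ is a single $R$-equivalence class, and $\deg\colon CH_0(X)\to\mathbb Z$ is an isomorphism.
\end{cor}

The outline of the proof is that of de Jong and Starr: study lines, then conics, then find a ``twisting'' surface and induct on the degree. The simplification lies in how these steps are done. In \cite{Min} they require the extension of $X$ to higher dimension, the connectedness theorems of Enriques--Severi--Zariski and B\u adescu, bend and break, a formula for the canonical class of the space of stable maps, and Kebekus's theorem on the tangent map. The induction then rests on the general theory of twisting surfaces in \cite{dJS} (see also \cite{DeL}). We replace these tools by three counts of monomials and two short cohomological arguments, Lemmas \ref{fano} and \ref{vanishing}.

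Section 2 lists the standard results that we quote, and proves a criterion for a weighted cone to be nonempty, irreducible and rationally connected.

Section 3 applies this criterion to lines through a general point. The coordinates used there are Minoccheri's \cite[Section 3]{Min}.

Section 4 applies it to conics through two general points. We write the source curve as $uv=\tau z^2$ and treat $\tau$ as one more variable, of weight $2$. In ordinary projective space, Pan \cite{Pan} proved by other means that this space of conics is a complete intersection; see also \cite{BH} for the case in which it is finite.

Section 5 extends a general conic to a quadric surface by a count in the style of Tsen and Lang, with $1+\sum e_i^2$ unknowns and $\sum d_j^2$ equations. A determinant argument gives the one vanishing statement needed for the induction. The induction itself, which breaks a line off a curve inside a pencil and then uses Lemma \ref{mrc}, is due to de Jong and Starr. We prove it in full.

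\section{Preliminaries}

\subsection{Rationally connected varieties}

We work over $\CC$. A variety is \emph{rationally connected} if it is nonempty, irreducible, and birational to a smooth projective rationally connected variety; a point is allowed. The property passes to images under dominant maps. An \emph{RC fibration} is a dominant morphism of irreducible varieties whose general fiber is rationally connected. We use three facts.

\begin{enumerate}
\item[(R1)] Smooth Fano varieties are rationally connected \cite{Cam,KMM}.
\item[(R2)] The source of an RC fibration with rationally connected target is rationally connected \cite[Corollary 1.3]{GHS}. Applied to general fibers, this shows that a composition of RC fibrations is an RC fibration.
\item[(R3)] A smooth irreducible projective variety $W$ has a dense open subset $W^0$ and a proper RC fibration $\phi\colon W^0\to R$ such that every rational curve in $W$ meeting a very general fiber of $\phi$ lies in that fiber \cite[IV.5]{Kol}. The variety $R$ is not uniruled \cite[Corollary 1.4]{GHS}.
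\end{enumerate}

The next lemma is the form in which (R3) is used in \cite{dJS} and \cite[Section 5]{Min}. We say that two points of a scheme $W$ are \emph{joined in $W$} if they lie in the image of a morphism from an open subset of $\PP^1$ to $W$.

\begin{lem}\label{mrc}
Let $W$ be a smooth quasi-projective scheme, and let $V\subset W$ be the image of a rationally connected variety. If every point of a dense open subset of $W$ is joined in $W$ to a point of $V$, then $W$ is rationally connected.
\end{lem}

\begin{proof}
Every connected component of $W$ meets $V$. So $W$ is connected, hence irreducible. Apply (R3) to a smooth projective compactification of $W$. A very general fiber of $\phi$ contains a point joined to $V$, and therefore meets $V$. Thus $V\cap W^0$ dominates $R$. Being rationally connected and not uniruled, $R$ is a point.
\end{proof}

\subsection{Weighted complete intersections and quasi-maps}

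Let $\Gm$ act on $\A^{n+1}$ with positive weights $e_0,\dots,e_n$. Let $X\subset\PP(e_0,\dots,e_n)$ be defined by a regular sequence $F_1,\dots,F_c$ of degrees $d_1,\dots,d_c$. As in \cite{Min}, a \emph{smooth} weighted complete intersection is required to be a smooth variety and to lie in the locus where the weights of the nonzero coordinates have no common factor. Its punctured affine cone $\widehat X$ is then a $\Gm$-torsor over $X$, the sheaf $\OO_X(1)$ is an ample line bundle, and the Jacobian matrix $J=(\partial F_j/\partial x_i)$ gives exact sequences
\begin{equation}\label{euler}
0\to\mathcal K\to\bigoplus_i\OO_X(e_i)\xrightarrow{J}\bigoplus_j\OO_X(d_j)\to0,
\qquad 0\to\OO_X\to\mathcal K\to T_X\to0 .
\end{equation}
Put
\[
N=\dim X,\qquad \iota=\sum e_i-\sum d_j,\qquad \delta=\sum e_i^2-\sum d_j^2 .
\]
By \eqref{euler}, $\det T_X\simeq\OO_X(\iota)$ and $ch_2(T_X)=\frac\delta2\,c_1(\OO_X(1))^2$. Degrees of curves are taken with respect to $\OO_X(1)$, and a \emph{line} is a morphism $\PP^1\to X$ of degree $1$.

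Let $L$ be a line bundle on a projective scheme $Y$. A \emph{quasi-map} on $(Y,L)$ is a tuple $x$ of sections $x_i\in H^0(Y,L^{e_i})$ such that $F_j(x)=0$ for all $j$. When $Y$ is given inside a projective space, we take $L=\OO_Y(1)$ unless we say otherwise. A \emph{base point} of $x$ is a common zero of the $x_i$. Since $\widehat X\to X$ is a torsor, a quasi-map without base points is the same as a morphism $f\colon Y\to X$ together with an isomorphism $f^*\OO_X(1)\simeq L$.

\begin{lem}\label{quasi}
\leavevmode
\begin{enumerate}
\item A nonzero quasi-map $x$ on $(\PP^1,\OO(k))$ can be written $x_i=g^{e_i}y_i$, where $g$ is a binary form and $y$ is a quasi-map without base points. In particular, if $x$ has a base point, the morphism $\PP^1\to X$ that it induces has degree less than $k$.
\item Let $x$ be a quasi-map on $(Y,L)$ without base points, with associated morphism $f$. Let $A$ be a line bundle on $Y$ such that $H^1(A)=H^1(f^*T_X\otimes A)=0$. Then
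\[
J(x)\colon\bigoplus_iH^0(L^{e_i}\otimes A)\to\bigoplus_jH^0(L^{d_j}\otimes A)
\]
is surjective.
\end{enumerate}
\end{lem}

For $A=\OO_Y$, the map in (2) is the differential of $x\mapsto(F_1(x),\dots,F_c(x))$.

\begin{proof}
(1) The rational map defined by $x$ extends to a morphism, given by some $y$ without base points. Since $\widehat X\to X$ is a torsor, $x_i=g^{e_i}y_i$ for a homogeneous rational function $g$. The $y_i$ have no common zero, so $g$ has no poles.

(2) The second sequence in \eqref{euler} gives $H^1(f^*\mathcal K\otimes A)=0$. Now use the first.
\end{proof}

The following criterion will be applied to the parameter spaces of lines and conics.

\begin{lem}\label{fano}
Let $\Gm$ act on $\A^m$ with positive weights $w_1,\dots,w_m$. Let $Z\subset\A^m\setminus\{0\}$ be the scheme defined by $r$ homogeneous polynomials of positive degrees $b_1,\dots,b_r$, where $\sum b_k<\sum w_k$. Suppose that at each of its points $Z$ is smooth of dimension $m-r$ and the stabilizer in $\Gm$ is trivial. Then $Z$ is nonempty, irreducible and rationally connected.
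\end{lem}

\begin{proof}
Put $U=\A^m\setminus\{0\}$. By the usual \v Cech computation, $H^*(U,\OO_U)$ has a basis of Laurent monomials whose exponents are all nonnegative or all negative. It therefore vanishes in degree $-k$ for $0<k<\sum w_i$, and equals $\CC$ in degree $0$. The Koszul complex of the equations is a graded resolution of $\OO_Z$ on $U$. Its terms other than $\OO_U$ are sums of shifts $\OO_U(-k)$ with $0<k\le\sum b_j$, and these have no cohomology in graded degree $0$. Hence $H^0(Z,\OO_Z)^{\Gm}=\CC$. Since $\Gm$ preserves each connected component, $Z$ is nonempty and connected, and so irreducible.

Now $Z/\Gm$ is a smooth weighted complete intersection of index $\sum w_i-\sum b_j>0$. It is thus Fano or a point, and is rationally connected by (R1). So is $Z$, which is birational to $(Z/\Gm)\times\PP^1$.
\end{proof}

\begin{hyp}
From now on $X$ is as in Theorem \ref{main}: $N\ge3$, $\delta\ge0$ and $X\not\simeq\PP^N$.
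\end{hyp}

\subsection{Rational curves and stable maps}

Let $\MM_{0,2}(X,l)$ be the projective coarse moduli space of $2$-pointed stable maps to $X$ of genus $0$ and degree $l$, with evaluation morphism $\ev=(\ev_1,\ev_2)$ to $X\times X$. A morphism $f\colon\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated, and \emph{very free} if $f^*T_X$ is ample. Denote by
\[
U_l\subset\MM_{0,2}(X,l)
\]
the locus of stable maps that have no nontrivial automorphism and are free on every component. We use the following standard deformation theory.

\begin{enumerate}
\item[(D1)] For a projective variety $Y$, the tangent space of $\Mor(Y,X)$ at $f$ is $H^0(f^*T_X)$, and $f$ is a smooth point if $H^1(f^*T_X)=0$ \cite[Chapter 2]{Deb}.
\item[(D2)] In a fixed degree, every morphism $\PP^1\to X$ through a general point is free, and every one through a general pair of points is very free. Conversely, the deformations of a very free morphism pass through a general pair of points \cite[II.3]{Kol}, \cite[Chapter 4]{Deb}.
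\item[(D3)] The locus $U_l$ is open and smooth, the morphisms $\ev_1,\ev_2\colon U_l\to X$ are smooth, and maps with irreducible domain are dense in $U_l$. The space $\MM_{0,2}(\PP^1,l)$ is irreducible. See \cite[Theorem 2 and Section 5]{FP} and \cite[II.7.6]{Kol}.
\end{enumerate}

Let $\Lambda\subset X\times X$ be the closed set of pairs of points that coincide or lie on a line. Then
\[
\Lambda\ne X\times X .
\]
Indeed, otherwise there is a very free line $f$. The ample bundle $f^*T_X$ contains $T_{\PP^1}=\OO(2)$, so its degree $\iota$ is at least $N+1$. By the theorem of Kobayashi and Ochiai \cite{KO}, a smooth projective $N$-fold whose anticanonical bundle is at least the $(N+1)$-st power of an ample line bundle is $\PP^N$. We have excluded this case.

\section{The space of lines through a point}

The assumption $\iota\ge3$ below is one of the hypotheses of \cite{Min}. We will see in Corollary \ref{index}, whose proof does not use this section, that it always holds.

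\begin{prop}\label{lines}
If $\iota\ge3$, then $U_1$ is irreducible and $\ev_1,\ev_2\colon U_1\to X$ are RC fibrations.
\end{prop}

\begin{proof}
Let $p\in X$ be general, with lift $(p_0,\dots,p_n)\in\widehat X$, and renumber the coordinates so that $p_0\ne0$. On $\PP^1$, with coordinates $u,z$, put
\[
x_i=p_iu^{e_i}+\sum_{k=1}^{e_i}a_{i,k}u^{e_i-k}z^k ,
\]
and give the unknown $a_{i,k}$ weight $k$. The coefficient of $u^{d_j-k}z^k$ in $F_j(x)$ is homogeneous of degree $k$, and it is zero for $k=0$. Let $Z$ be the scheme of nonzero $a=(a_{i,k})$ defined by these coefficients for $1\le k\le d_j$, together with the equation $a_{0,1}=0$. The sum of the weights minus the sum of the degrees is
\[
\sum_i\frac{e_i(e_i+1)}2-\sum_j\frac{d_j(d_j+1)}2-1=\frac{\delta+\iota}2-1>0 .
\]
The substitution $u\mapsto u+\theta z$ preserves the conditions $F_j(x)=0$ and adds $e_0p_0\theta$ to $a_{0,1}$. Hence every line sending $[1:0]$ to $p$ is given, after reparametrization, by a point of $Z$.

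Conversely, let $a\in Z$. If $x$ had a base point, Lemma \ref{quasi}(1) would give $x_i=p_i(u+\theta z)^{e_i}$ for some $\theta$, and $a_{0,1}=0$ would force $a=0$. So $x$ defines a line $f$ through $p$, which is free by (D2). By Lemma \ref{quasi}(2), with $A$ the ideal sheaf of $[1:0]$, the equations coming from the $F_j$ have independent differentials at $a$. The substitution above shows that $da_{0,1}$ is independent of them. Finally, if $\zeta\in\Gm$ fixes $a$, then $f$ is invariant under $z\mapsto\zeta z$. As $f$ is birational onto its image, $\zeta=1$.

By Lemma \ref{fano}, $Z$ is rationally connected. Choosing a second marked point gives a surjection from $Z\times\PP^1$ onto the fiber of $\ev_1\colon U_1\to X$ over $p$, so this fiber is rationally connected. Since $\ev_1$ is smooth with irreducible general fiber, $U_1$ is irreducible. The statement for $\ev_2$ follows by symmetry.
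\end{proof}

\section{The space of conics through two points}

For $\tau\in\CC$, consider the plane conic
\[
C_\tau=\{uv=\tau z^2\}\subset\PP^2,\qquad\text{marked at } P_1=[1:0:0]\text{ and }P_2=[0:1:0].
\]
It is smooth for $\tau\neq0$, while $C_0$ is a pair of lines with one marked point on each. For every $\tau$, the $2e+1$ monomials of degree $e$ not divisible by $uv$ form a basis of $H^0(\OO_{C_\tau}(e))$. Apart from $u^e$ and $v^e$, they contain $z$ with the exponents
\begin{equation}\label{exponents}
1,1,2,2,\dots,e-1,e-1,e,\qquad\text{whose sum is }e^2 .
\end{equation}

\begin{prop}\label{conics}
The general fiber of $\ev\colon\MM_{0,2}(X,2)\to X\times X$ is nonempty, irreducible and rationally connected, and it is contained in $U_2$.
\end{prop}

\begin{proof}
Choose a general point $((p_i),(q_i))$ of $\widehat X\times\widehat X$, with image $(p,q)\notin\Lambda$. For a stable map $f$ in $\ev^{-1}(p,q)$, the chain of components between the marked points already has degree $2$. By stability, the domain is therefore isomorphic to some $C_\tau$, with $f^*\OO_X(1)\simeq\OO_{C_\tau}(1)$. Each component carries a marked point, so it is free by (D2). Each component also maps birationally onto its image, since $f$ cannot be a double cover of a line. Hence $f\in U_2$.

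\emph{The equations.} On $C_\tau$, put
\[
x_i=p_iu^{e_i}+q_iv^{e_i}+\sum_{\mathfrak m}a_{i,\mathfrak m}\,\mathfrak m ,
\]
where $\mathfrak m$ runs over the basis monomials of degree $e_i$ divisible by $z$. Give $\tau$ weight $2$, and give $a_{i,\mathfrak m}$ weight equal to the exponent of $z$ in $\mathfrak m$. Expand $F_j(x)$ in the monomial basis, using $uv=\tau z^2$. The coefficients of $u^{d_j}$ and $v^{d_j}$ are zero. The coefficient of a monomial in which $z$ has exponent $k>0$ is homogeneous of degree $k$ in $(\tau,a)$. Let $Z$ be the scheme of nonzero $(\tau,a)$ defined by these $\sum(2d_j-1)$ coefficients. By \eqref{exponents}, the sum of the weights minus the sum of the degrees is
\[
2+\sum e_i^2-\sum d_j^2=2+\delta>0 .
\]

\emph{Base points.} Let $(\tau,a)\in Z$. If $\tau=0$ and the node is a base point, then Lemma \ref{quasi}(1) shows that $x_i$ equals $p_iu^{e_i}$ on one line and $q_iv^{e_i}$ on the other. This gives $(\tau,a)=0$, which is excluded. So any base point is a smooth point of $C_\tau$. If there is one, $x$ induces a morphism $C_\tau\to X$ of degree at most $1$ through $p$ and $q$, contradicting $(p,q)\notin\Lambda$. Thus $x$ has no base points, and we obtain a morphism
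\[
Z\to\ev^{-1}(p,q),
\]
which is surjective by the first paragraph. If $\zeta\in\Gm$ fixes $(\tau,a)$, then $z\mapsto\zeta z$ is an automorphism of the corresponding stable map, so $\zeta=1$.

\emph{Smoothness.} Let $\mathcal Z$ be the scheme of all pairs $(\tau,x)$, where $x$ is a quasi-map on $C_\tau$ without base points whose morphism $f$ satisfies $H^1(f^*T_X)=0$. By Lemma \ref{quasi}(2), $\mathcal Z$ is smooth of pure dimension $1+\sum(2e_i+1)-\sum(2d_j+1)$. The maps parametrized by $Z$ are free on each component, so $Z$ is a general fiber of
\[
\mathcal Z\to\widehat X\times\widehat X,\qquad(\tau,x)\mapsto\bigl(x(1,0,0),x(0,1,0)\bigr).
\]
The target has dimension $2(n+1-c)$. By generic smoothness, $Z$ is smooth of dimension $1+\sum(2e_i-1)-\sum(2d_j-1)$ at each of its points. This is the number of unknowns minus the number of equations.

By Lemma \ref{fano}, $Z$ is nonempty, irreducible and rationally connected. The same then holds for its image $\ev^{-1}(p,q)$.
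\end{proof}

\section{Quadric surfaces and rational simple connectedness}

We first construct a single quadric surface mapping to $X$. The vanishing that we need for it will come from the following lemma.

\begin{lem}\label{vanishing}
Let $Q\subset\PP^3$ be an integral quadric, $C\subset Q$ a plane section, and $E$ a vector bundle on $Q$. Suppose that $E|_C$ is globally generated and that $H^0(E)\to H^0(E|_C)$ is surjective. Then $E$ is globally generated outside a finite set, and $H^1(E)=H^1(E(-1))=0$.
\end{lem}

\begin{proof}
The global sections generate $E$ along the ample divisor $C$, hence outside a finite set. For any plane section $C'$, the map $H^0(E)\otimes\OO_{C'}\to E|_{C'}$ therefore has cokernel of finite length. Since $H^1(\OO_{C'})=0$, it follows that $H^1(E|_{C'})=0$. So multiplication by any nonzero linear form is a surjection
\[
H^1(E(-1))\to H^1(E).
\]
For the form defining $C$ it is also injective, by hypothesis. The two spaces thus have the same dimension $k$, and all these maps are isomorphisms. Their determinant is a homogeneous polynomial of degree $k$ on $\CC^4$ with no zero outside the origin. Hence $k=0$.
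\end{proof}

\begin{prop}\label{quadric}
There is a morphism $h\colon\PP^1\times\PP^1\to X$ with $h^*\OO_X(1)\simeq\OO(1,1)$ such that:
\begin{enumerate}
\item $H^1(h^*T_X(-1,-1))=0$;
\item the restriction of $h$ to the diagonal is very free;
\item the restriction of $h$ to every fiber of either projection is a free line.
\end{enumerate}
\end{prop}

Condition (1) plays the role of the $1$-twisting condition of \cite{dJS}.

\begin{proof}
For $\mu\in\CC$, let
\[
Q_\mu=\{uv=z^2+\mu w^2\}\subset\PP^3 .
\]
All these quadrics meet the plane $w=0$ in the conic $C=C_1$. The quadric $Q_0$ is a cone. For $\mu\ne0$, rescaling $w$ identifies $Q_\mu$ with the smooth quadric $Q_1$.

Let $H\subset\Mor(C,X)$ be the open set of very free morphisms $f$ of degree $2$ such that $f(C)\times f(C)\not\subset\Lambda$. It is smooth by (D1). It is nonempty, because by Proposition \ref{conics} and (D3) some conic with irreducible domain passes through a general pair of points.

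\emph{Step 1: every $f\in H$ extends to some $Q_\mu$.} The monomials of degree $e$ not divisible by $uv$ form a basis of $H^0(\OO_{Q_\mu}(e))$, and $e^2$ of them are divisible by $w$. Represent $f$ by forms $x_i(u,v,z)$ written in this basis, and put
\[
\tilde x_i=x_i+\sum_{\mathfrak m}a_{i,\mathfrak m}\,\mathfrak m ,
\]
where $\mathfrak m$ runs over the basis monomials of degree $e_i$ divisible by $w$. Since $F_j(\tilde x)$ vanishes on $C$, its expansion on $Q_\mu$ involves only monomials divisible by $w$. So $\tilde x$ is a quasi-map on $Q_\mu$ exactly when the $1+\sum e_i^2$ unknowns $(\mu,a)$ satisfy $\sum d_j^2$ polynomial equations. The origin is a solution, and there are more unknowns than equations. Hence there is a solution $(\mu,a)\ne0$.

Suppose that the resulting $\tilde x$ has a base point $\xi$. Then $\xi\notin C$. If $\xi$ is a smooth point of $Q_\mu$, a general plane through $\xi$ cuts out a smooth conic, which meets $C$ in a general pair of points $P,P'$. On this conic $\tilde x$ induces a morphism of degree at most $1$, by Lemma \ref{quasi}(1). So $(f(P),f(P'))\in\Lambda$, contrary to $f\in H$. If $\xi$ is singular, then $\mu=0$ and $\xi$ is the vertex. Lemma \ref{quasi}(1), applied to each line of the cone, shows that $\tilde x$ does not depend on $w$. So $(\mu,a)=0$, again a contradiction. Thus $\tilde x$ defines an extension of $f$.

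\emph{Step 2: vanishing.} By Step 1, for $Q=Q_0$ or for $Q=Q_1$, some irreducible family of morphisms $h\colon Q\to X$ with $h^*\OO_X(1)\simeq\OO_Q(1)$ dominates a component of $H$ by restriction to $C$. Take $h$ general in this family and put $E=h^*T_X$. By generic smoothness and (D1), the map $H^0(E)\to H^0(E|_C)$ is surjective. Since $E|_C$ is ample, Lemma \ref{vanishing} gives $H^1(E)=H^1(E(-1))=0$.

\emph{Step 3: we may take $Q$ smooth.} Suppose that $Q=Q_0$. Consider the scheme of all pairs $(\mu,\tilde x)$ with $\tilde x$ a quasi-map on $Q_\mu$. As $H^1(\OO_Q)=H^1(E)=0$, Lemma \ref{quasi}(2) shows that this scheme is smooth over the $\mu$-line at a point representing $h$. So $h$ deforms to a morphism from $Q_\mu$ with $\mu\ne0$. The vanishing of $H^1(E(-1))$ and the ampleness of $E|_C$ are open conditions, so they persist.

Identifying $(Q,C)$ with $\PP^1\times\PP^1$ and its diagonal, we obtain (1) and (2). These imply the hypotheses of Lemma \ref{vanishing}, so $E$ is globally generated outside a finite set. A generically globally generated vector bundle on $\PP^1$ is globally generated, which gives (3).
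\end{proof}

\begin{cor}\label{index}
We have $2\iota\ge N+2$. In particular, $\iota\ge3$.
\end{cor}

\begin{proof}
The morphism $h$ is finite, hence generically unramified. On a general curve of class $(1,1)$, the bundle $h^*T_X$ is therefore ample and contains $\OO_{\PP^1}(2)^{\oplus2}$, the restriction of $T_{\PP^1\times\PP^1}$. So its $N$ summands have positive degree, and two of them have degree at least $2$. The total degree is $2\iota$.
\end{proof}

Proposition \ref{lines} now applies, and we can define the canonical components. The free lines $\ell\colon\PP^1\to X$ form an irreducible family. Hence so do their degree $l$ covers, that is, the stable maps $\ell\circ g$ with $g\in\MM_{0,2}(\PP^1,l)$. Such a cover lies in $U_l$ whenever $g$ has no nontrivial automorphism. This holds, for example, if $g$ has irreducible domain and is unramified at a marked point. Let
\[
M_l\subset U_l
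\]
be the connected component containing these covers; thus $M_1=U_1$. Since $U_l$ is open and smooth, the closure of $M_l$ is the only irreducible component of $\MM_{0,2}(X,l)$ that contains all degree $l$ covers of free lines. For $l\ge2$, put
\[
B_l=\{(f_1,f_2)\in M_1\times M_{l-1}:\ \ev_2(f_1)=\ev_1(f_2)\}.
\]

\begin{lem}\label{glue}
The scheme $B_l$ is smooth and irreducible, and gluing $f_1$ to $f_2$ defines a morphism $B_l\to M_l$.
\end{lem}

\begin{proof}
The projection $B_l\to M_{l-1}$ is a base change of $\ev_2\colon M_1\to X$ along a dominant morphism. It is therefore smooth with irreducible general fiber, and $B_l$ is smooth and irreducible. An automorphism of a glued map fixes the nodes lying between the two marked points. So it restricts to automorphisms of $f_1$ and $f_2$, and is trivial. Thus gluing maps $B_l$ into $U_l$. The image contains a cover of a free line, so it lies in $M_l$.
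\end{proof}

\begin{prop}\label{break}
For $l\ge2$, a general point of $M_l$ is joined, in its fiber of $\ev\colon M_l\to X\times X$, to a point in the image of $B_l$. Moreover, $M_2$ dominates $X\times X$.
\end{prop}

\begin{proof}
Let $\Sigma=\PP^1\times\PP^1$, with coordinates $(s,t)$, and let $h$ be as in Proposition \ref{quadric}. Choose $g\colon\PP^1\to\PP^1$ of degree $l-1$ and unramified at $0$, with $g=\mathrm{id}$ if $l=2$. Put
\[
h_l(s,t)=h(s,g(t)),\qquad E=h_l^*T_X .
\]
The bundle $g_*\OO(-1)$ has no cohomology, so it is $\OO(-1)^{\oplus(l-1)}$. By the projection formula,
\begin{equation}\label{twist}
H^1(E(-1,-1))=H^1(h^*T_X(-1,-1))^{\oplus(l-1)}=0 .
\end{equation}

For $\nu\in\A^1$, let $\Gamma_\nu\subset\Sigma$ be the curve $t=\nu s$ of class $(1,1)$, marked at $(0,0)$ and $(\infty,\infty)$. It is smooth for $\nu\ne0$, and $\Gamma_0=\{t=0\}\cup\{s=\infty\}$. On the first component of $\Gamma_0$ the map $h_l$ is a free line. On the second it is a degree $l-1$ cover of a free line, unramified at the node. So $h_l|_{\Gamma_0}$ lies in the image of $B_l$. Since $M_l$ is open in $\MM_{0,2}(X,l)$, we have $h_l|_{\Gamma_\lambda}\in M_l$ for a general $\lambda\ne0$, which we fix. When $l=2$ this map is very free, because $\Gamma_1$ is the diagonal. This proves the last assertion.

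Let $S\subset\Mor(\Sigma,X)$ be the open neighborhood of $h_l$ consisting of the $h'$ such that the restrictions of $h'$ to the two components of $\Gamma_0$ lie in $M_1$ and $M_{l-1}$, and $h'|_{\Gamma_\lambda}\in M_l$. For $h'\in S$, the stable maps $h'|_{\Gamma_\nu}$ all have the same image under $\ev$. They lie in $M_l$ for $\nu$ in an open set containing $0$ and $\lambda$. So $h'|_{\Gamma_\lambda}$ is joined in its fiber to the image of $B_l$.

It remains to see that the maps $h'|_{\Gamma_\lambda}$ are dense in $M_l$. Since $h_l|_{\Gamma_\lambda}$ is free, \eqref{twist} and the sequence
\[
0\to E(-1,-1)\to E\to E|_{\Gamma_\lambda}\to0
\]
show that $H^1(E)=0$ and that $H^0(E)\to H^0(E|_{\Gamma_\lambda})$ is surjective. By (D1), the restriction morphism $S\to\Mor(\Gamma_\lambda,X)$ is smooth at $h_l$. Its image therefore contains a neighborhood of $h_l|_{\Gamma_\lambda}$, and so $S$ dominates $M_l$.
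\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a dominant morphism of irreducible varieties, a dense open subset of the source meets a general fiber in a dense subset. So it suffices to show that $\ev\colon M_l\to X\times X$ is an RC fibration for all $l\ge2$. We argue by induction on $l$.

By Proposition \ref{conics}, a general fiber of $\MM_{0,2}(X,2)\to X\times X$ is rationally connected and lies in $U_2$. It meets $M_2$ by Proposition \ref{break}, so it lies in $M_2$. This settles the case $l=2$.

Let $l\ge3$. The composition $B_l\to M_l\to X\times X$ factors as
\[
B_l\to M_1\times X\to X\times X,\qquad
(f_1,f_2)\mapsto(f_1,\ev_2(f_2))\mapsto(\ev_1(f_1),\ev_2(f_2)).
\]
The fiber of the first map over $(f_1,q)$ is the fiber of $M_{l-1}\to X\times X$ over $(\ev_2(f_1),q)$. So the first map is an RC fibration, by induction. The second is one by Proposition \ref{lines}. By (R2), the fiber of $B_l$ over a general $(p,q)\in X\times X$ is rationally connected, and in particular nonempty.

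Let $V$ be its image in the fiber $W$ of $M_l$ over $(p,q)$. The scheme $W$ is smooth, by generic smoothness. By Proposition \ref{break}, every point of a dense open subset of $W$ is joined in $W$ to a point of $V$. Lemma \ref{mrc} shows that $W$ is rationally connected.
\end{proof}

\end{document}
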